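\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}
\title{Perturbation from symmetry and forced vibrations of a superlinear string without monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize \noindent{\bf Abstract.} We study the periodic problem
\[
\left\{
\begin{array}{l}
u_{tt}-u_{xx}+g(x,u)=f(x,t),\qquad 0<x<\pi,\ t\in\R,\\
u(0,t)=u(\pi,t)=0,\qquad u(x,t+T)=u(x,t),
\end{array}
\right.
\]
where $T/\pi$ is rational and $g$ grows like $|u|^{p-1}u$, $p>1$. The wave operator has an infinite dimensional kernel, and for this reason the known existence results for arbitrary $f$ require $g$ to be monotone. We obtain infinitely many solutions for every bounded $f$, whatever the behaviour of $g$ on bounded sets. They are smooth if the data are. For instance, $g$ may be any polynomial of odd degree at least three with positive leading coefficient.\par}

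\section{Introduction}
Periodic vibrations of a nonlinear string are a basic model of a strongly indefinite variational problem; see the survey of Brezis \cite{B}. Given a period $T\in\pi\mathbb{Q}$, a sign $\epsilon=\pm1$ and a force $f$ on $\Omega=(0,\pi)\times\R/T\mathbb{Z}$, one looks for solutions of
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
\epsilon\,\Box u+g(x,u)=f(x,t)&\text{in }\Omega,\\
u=0&\text{for }x=0,\pi,
\end{array}
\right.
\end{equation}
where $\Box=\partial_t^2-\partial_x^2$. The inverse of $\Box$ is compact on its range, but the kernel, made of waves $\zeta(t+x)-\zeta(t-x)$, is infinite dimensional. Compactness in the kernel must therefore come from $g$, and the classical theory obtains it by assuming that $g$ is monotone in $u$.

Under this assumption, Rabinowitz \cite{R78,R84} and Brezis, Coron and Nirenberg \cite{BCN} found free vibrations ($f\equiv0$) for superlinear $g$. Brezis \cite{B} conjectured that for $g=u^3$ there are infinitely many solutions for every $f$, or at least for a dense set of $f$. Tanaka \cite{T88} proved this for every $f$ and all pure powers $|u|^{p-1}u$; see Fokam \cite{Fo} for classical solutions. Tanaka \cite{T85} also treated strictly increasing $g$ which are not odd, under a restriction on the growth.

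Removing monotonicity is a long-standing problem; we refer to \cite{BeBi,CCDS} for its history. For nonresonant $g$ of linear growth, Willem \cite{W} and Hofer \cite{H} proved solvability for a dense set of $f$. Coron \cite{C} imposed a symmetry on the data which eliminates the kernel. Berti and Biasco \cite{BeBi} treated a class of equations with a small parameter. Castro and his collaborators studied asymptotically linear $g$ under conditions on the force \cite{CCDS,CCDS2}, and showed that in that setting smooth data may admit no continuous solution \cite{CC}. None of these results covers a superlinear string with an arbitrary force. As far as we know, it has remained open whether
\[
u_{tt}-u_{xx}-u+u^3=f(x,t)
\]
has even one $2\pi$-periodic solution with fixed ends for every smooth $2\pi$-periodic $f$.

We answer this question for the following class. Let $g\in C^1([0,\pi]\times\R)$ and $G(x,u)=\int_0^ug(x,s)\,ds$, and suppose that for some $p>1$, $\mu>2$ and $c,C>0$
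\begin{description}
\item[(g$_1$)] $c|u|^{p-1}-C\le g_u(x,u)\le C(1+|u|^{p-1})$ and $|g_x(x,u)|\le C(1+|u|^p)$;
\item[(g$_2$)] $\mu G(x,u)\le ug(x,u)+C$.
\end{description}
These conditions restrict $g$ only for large $|u|$. They hold for every polynomial of odd degree $p\ge3$ with positive leading coefficient.

\begin{theorem}\label{main}
Let $T>0$ be a rational multiple of $\pi$ and let $g$ satisfy {\rm(g$_1$), (g$_2$)}. If $\epsilon=-1$, assume also that $g$ is odd in $u$. Then, for every $f\in L^\infty(\Omega)$, problem \eqref{P} has a sequence of weak solutions $u_i\in L^\infty(\Omega)$ with $\|u_i\|_{p+1}\to\infty$. If $g\in C^\infty([0,\pi]\times\R)$ and $f\in C^\infty(\overline\Omega)$, these solutions belong to $C^\infty(\overline\Omega)$.
\end{theorem}

Our starting point is the scheme which Tarsi \cite{Ta} applied to strongly indefinite elliptic systems, and which goes back to Struwe \cite{S}, Bahri and Berestycki \cite{BB1} and Rabinowitz \cite{R82}. One defines symmetric minimax levels $c_k$ by Galerkin approximation, cuts off the perturbation, and shows that $c_k$ grows so fast that infinitely many gaps $c_{k+1}-c_k$ exceed the deviation from symmetry. We use the minimax classes of \cite{BB2}, and we estimate $c_k$ through Morse indices, as in \cite{BL,T88}.

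Here the perturbation contains both the force and the non-monotone part of $g$, smoothed in time. The scheme gives solutions of the smoothed problem at arbitrarily high levels, uniformly in the smoothing. The new point is that compactness returns at high levels. Indeed, we prove that a large solution is large along \emph{every} characteristic, so that the mean of $g_u$ along every characteristic is positive. That such means can replace pointwise monotonicity is known from the works reviewed in \cite{CCDS}, where their positivity comes from hypotheses on $f$. In our case it comes from a conservation law.

Section 2 introduces the smoothed problem and Section 3 the symmetric levels. In Sections 4 and 5 we show that a large gap produces a solution of the smoothed problem, and in Section 6 that large gaps exist. Section 7 contains the estimates along characteristics, which we use in Section 8 to remove the smoothing.

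\begin{remark}
If $\epsilon=1$, solutions independent of $t$ satisfy $\int(u_x^2+ug(x,u))=\int fu$, so they form a bounded set in $L^{p+1}$. For $f\equiv0$, Theorem \ref{main} thus gives infinitely many genuine free vibrations. It needs neither the monotonicity of \cite{R78,R84} nor the symmetry $g(x,u)=g(\pi-x,u)$ required by the method of \cite{C}.
\end{remark}

\section{Variational formulation.}
Put $q=p+1$ and $q'=q/p$, and normalize the measure of $\Omega$ to be $1$. Unless otherwise indicated, $c$ and $C$ denote positive constants depending only on $g$, $T$ and $\|f\|_\infty$. A weak solution of \eqref{P} is a function $u\in L^q(\Omega)$ such that
\[
\int_\Omega\big(\epsilon\,u\,\Box\varphi+g(x,u)\varphi-f\varphi\big)=0
\]
for all $\varphi\in C^2(\overline\Omega)$ vanishing at $x=0,\pi$.

We first split the nonlinearity. Let $\beta$ be a smooth, odd, nondecreasing function, with $\beta$ and $\beta'$ bounded, and set
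\[
g_0(x,u)=g(x,u)-g(x,0)+\beta(u),\qquad h(x,t,u)=f(x,t)-g(x,0)+\beta(u).
\]
The equation becomes $\epsilon\Box u+g_0(x,u)=h(x,t,u)$, and $|h|,|h_u|\le B$ for a constant $B$. Let $G_0$ and $H$ be the primitives of $g_0$ and $h$ vanishing at $u=0$. If $\beta'$ is large enough on a large enough interval, (g$_1$) and (g$_2$) give
\begin{gather}
c(1+|u|^{p-1})\le\partial_ug_0\le C(1+|u|^{p-1}),\qquad c|u|^q\le G_0\le C(1+|u|^q),\label{g0}\\
c|u|^q-C\le\tfrac12ug_0-G_0\le C(1+|u|^q),\qquad|\partial_xG_0|\le C(1+|u|^q).\label{AR}
\end{gather}
Integrating the first inequality of each line, we get
\begin{gather}
(g_0(x,u)-g_0(x,v))(u-v)\ge c(|u|+|v|)^{p-1}(u-v)^2\ge c|u-v|^q,\label{mon}\\
G_0(x,su)\le s^2G_0(x,u)+C\qquad\text{for }0\le s\le1.\label{scal}
\end{gather}

Next we describe the linear part. Write $\omega=2\pi/T=b/a$ with $a,b\in\mathbb N$. The nonzero functions $\sin jx\cos\omega lt$ and $\sin jx\sin\omega lt$ ($j\ge1$, $l\ge0$), once normalized, form a uniformly bounded orthonormal basis $\{\varphi_i\}$ of $L^2(\Omega)$. By density, they suffice as test functions. They are eigenfunctions of $-\epsilon\Box$, with eigenvalues
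\[
\lambda_i=\epsilon(\omega^2l^2-j^2)=\epsilon a^{-2}(bl-aj)(bl+aj).
\]
The two integer factors determine $(j,l)$, and hence
\begin{equation}\label{sum}
\sum_{\lambda_i\ne0}|\lambda_i|^{-s}<\infty\qquad\text{for all }s>1.
\end{equation}
Let $\hat u_i=\int_\Omega u\varphi_i$. Let $Z$ be the kernel of $\Box$ in $L^q(\Omega)$, and let $E$ be the Hilbert space of functions $w$ orthogonal to $Z$ with $\|w\|^2=\sum|\lambda_i|\hat w_i^2<\infty$. The inequalities of Hausdorff--Young and H\"older, together with \eqref{sum} for $s=(q-1)/(q-2)$, give
\begin{equation}\label{emb}
\|w\|_q^2\le C\Big(\sum|\hat w_i|^{q'}\Big)^{2/q'}\le C\sum|\lambda_i|^{1-1/q}\hat w_i^2,\qquad w\in E.
\end{equation}
Thus $E$ embeds compactly in $L^q$. By duality,
\begin{equation}\label{dual}
\sum_{\lambda_i\neq0}|\lambda_i|^{-1}\hat v_i^2\le C\|v\|_{q'}^2,\qquad v\in L^{q'}(\Omega).
\end{equation}

Let $S_m$ be convolution in $t$ with the Fej\'er kernel of order $m$. It is symmetric, it is a contraction of every $L^s$, it tends strongly to the identity if $s<\infty$, and it has finite rank on $Z$. The smoothed problem is
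\begin{equation}\label{Pm}
\epsilon\,\Box u+g_0(x,u)=S_mh(x,t,S_mu),
\end{equation}
with the same boundary conditions. Its functional is $I+P_m$, where
\[
I(u)=\tfrac12Q(u)-\int_\Omega G_0(x,u),\quad Q(u)=\sum\lambda_i\hat u_i^2,\quad P_m(u)=\int_\Omega H(x,t,S_mu).
\]
Uniformly in $m$, we have
\begin{equation}\label{dev}
|P_m(u)|\le B\|u\|_q,\qquad|P_m'(u)u|\le B\|u\|_q.
\end{equation}
We shall restrict these functionals to the space $X_n$ spanned by the basis functions with $j,l\le n$. We write $X_n^+$ for the span of those among them with $\lambda_i>0$.

\section{The symmetric case.}
If $\epsilon=1$, put $\F=\mathbb C$ and let $e^{i\vartheta}$ act on functions by the translation $t\mapsto t+\vartheta/\omega$. If $\epsilon=-1$, put $\F=\R$ and let $-1$ act by $u\mapsto-u$. In both cases the group of unit scalars of $\F$ leaves $I$ and $X_n$ invariant. Let $r=\dim_\R\F$, and let $S(\F^i)$ be the unit sphere of $\F^i$.

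The basis functions with $\lambda_i>0$ are grouped into invariant $r$-dimensional blocks $Y_1,Y_2,\dots$. No block contains a nonzero fixed vector; for $\epsilon=1$, this is because $\lambda_i>0$ forces $l\ge1$. Let $N_n$ be the number of blocks in $X_n^+$. For $k\le N_n$ we define
\[
\Gamma_k^n=\{\sigma\in C(S(\F^{N_n-k+1}),X_n):\sigma\text{ is equivariant}\},\qquad
c_k^n=\sup_{\sigma\in\Gamma_k^n}\min I\circ\sigma .
\]
Using the zero map and restrictions, we see that $0\le c_k^n\le c_{k+1}^n$.

\begin{lemma}\label{upper}
For each $k$, $\limsup_{n\to\infty}c_k^n<\infty$.
\end{lemma}
\begin{proof}
We use the Borsuk--Ulam theorem in the following form \cite{D}: if a group of prime order acts freely on two spheres, there is no equivariant map from the one of higher dimension to the one of lower dimension. It follows that an equivariant map from $S(\F^{i+1})$ into a sum of $i$ blocks of $X_n^+$ has a zero. (For $\F=\mathbb C$, use a subgroup of prime order greater than $n$.)

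For $n$ large, $Y_1,\dots,Y_k\subset X_n$. Projecting $\sigma\in\Gamma_k^n$ onto the other $N_n-k$ blocks, we find a point $u$ in its image with no component in these blocks. Then $I(u)\le C_k\|u\|_q^2-c\|u\|_q^q$, which is bounded above independently of $n$.
\end{proof}

From now on $n$ runs through a diagonal subsequence along which
\[
c_k=\lim_{n\to\infty}c_k^n
\]
exists for every $k$. Consecutive classes are related as follows.

\begin{lemma}\label{ext}
Let $\sigma:S(\F^i)\to X_n$ be equivariant, and let $\gamma$ be a continuous extension of $\sigma$ to the closed unit ball. Then there is an equivariant map $S(\F^{i+1})\to X_n$ whose image is the orbit of the image of $\gamma$.
\end{lemma}
\begin{proof}
Send $(\theta z,\theta\sqrt{1-|z|^2})$ to $\theta\cdot\gamma(z)$, for $|\theta|=1$ and $|z|\le1$. The representation is unique unless $|z|=1$, and then the value is $\sigma(\theta z)$. So the map is well defined and continuous.
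\end{proof}

\section{A modified functional.}
The perturbation $P_m$ is unbounded, but at critical points it is controlled by the level.

\begin{lemma}\label{crit}
Let $u$ be a critical point of $I+\theta P_m$ on $X_n$, with $0\le\theta\le1$. Then
\begin{equation}\label{level}
c\|u\|_q^q-C\le I(u)\le C(1+\|u\|_q^q).
\end{equation}
In particular, there is $K>0$, independent of $m,n,\theta$, such that $|P_m(u)|\le KR^{1/q}$ whenever $I(u)\le R$ and $R\ge1$.
\end{lemma}
\begin{proof}
Testing with $u$ gives $I(u)=\int_\Omega(\frac12ug_0-G_0)-\frac\theta2P_m'(u)u$. Now apply \eqref{AR} and \eqref{dev}.
\end{proof}

Fix a smooth function $\chi$ with $\chi(s)=s$ for $|s|\le1$, $0\le\chi'\le1$ and $|\chi|\le2$. For $R\ge1$ we put
\begin{equation}\label{J}
D=KR^{1/q},\qquad J=I+D\,\chi(P_m/D).
\end{equation}
Then $|J-I|\le2D$ and $J'=I'+\chi'(P_m/D)P_m'$. By Lemma \ref{crit}, every critical point of $J|_{X_n}$ with $I\le R$ is a critical point of $(I+P_m)|_{X_n}$. Moreover $J\to-\infty$ at infinity in $X_n$, so $J|_{X_n}$ satisfies the Palais--Smale condition.

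\section{Minimax methods.}
In this section we turn a gap between $c_k$ and $c_{k+1}$ into a solution of \eqref{Pm}. The following lemma keeps its level comparable to $c_{k+1}$.

\begin{lemma}\label{contr}
There is $\kappa>0$ such that, for $R$ large and $n\ge n(R)$, the set $\{u\in X_n:I(u)\ge R\}$ is contractible in $\{u\in X_n:I(u)\ge\kappa R\}$.
\end{lemma}
\begin{proof}
If $I(u)\ge R$, then \eqref{g0} and Young's inequality give
\[
Q(u)\ge2R+2c\|u\|_q^q\ge\Lambda\|u\|_q^2,\qquad\Lambda=\kappa_1R^{1-2/q},
\]
with a constant $\kappa_1>0$. Let $\rho=\delta R^{1/q}$, where $\delta>0$ is a small constant.

We first move $u$ through the points $su$ to the sphere $\|\cdot\|_q=\rho$. If $\|u\|_q\le\rho$, then along the way $I(su)\ge R-C\rho^q-C\ge R/2$. Otherwise $s\le1$ and $\|su\|_q\ge\rho$. For $s$ below a fixed small $s_0>0$ we have
\[
I(su)\ge(cs^2-Cs^q)\|u\|_q^q-C\ge\|su\|_q^q-C\ge\delta^qR-C,
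\]
while for $s_0\le s\le1$ we have $I(su)\ge s_0^2R-C$ by \eqref{scal}.

Now $\|u\|_q=\rho$ and $Q(u)\ge\Lambda\rho^2$. For $R$ large there is an eigenvalue $\lambda\in[\Lambda/8,\Lambda/4]$, of the form $\omega^2l^2-1$ or $j^2$ according to the sign $\epsilon$. Let $e$ be a multiple of a corresponding basis function, with $\|e\|_q=\rho$. Then $\|e\|_2\ge c\rho$, and $e\in X_n$ for $n$ large. For $0\le s\le1$,
\[
Q((1-s)u+se)\ge(1-s)^2\big(Q(u)-2\lambda\|u\|_2^2\big)+\tfrac12s^2\lambda\|e\|_2^2\ge c\Lambda\rho^2 .
\]
Hence $I\ge(c\delta^2-C\delta^q)R-C$ on the segment from $u$ to $e$. Since $q>2$, a small $\delta$ completes the proof.
\end{proof}

\begin{proposition}\label{gap}
Let $k$ be large, and suppose that
\begin{equation}\label{gapc}
c_{k+1}-c_k>4Kc_{k+1}^{1/q}+2 .
\end{equation}
Then, for every $m$, problem \eqref{Pm} has a weak solution $u$ with $c\,c_{k+1}\le\|u\|_q^q\le Cc_{k+1}$.
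\end{proposition}
\begin{proof}
Take $R=c_{k+1}$ in \eqref{J}; this number is large by Proposition \ref{lower} below. For $n$ large we have $c_k^n\le c_k+1$, and there is $\sigma\in\Gamma_{k+1}^n$ with $I\circ\sigma\ge R-1$. Define
\[
d_k^n=\sup_\gamma\min J\circ\gamma,
\]
where $\gamma$ runs over the continuous $X_n$-valued extensions of $\sigma$ to the unit ball of $\F^{N_n-k}$. By Lemma \ref{ext}, $\min I\circ\gamma\le c_k^n$ for each $\gamma$. With Lemma \ref{contr} and \eqref{gapc}, this yields
\[
\kappa(R-1)-2D\le d_k^n\le c_k+1+2D<R-1-2D\le\min J\circ\sigma .
\]
By the strict inequality and the standard deformation lemma, $J|_{X_n}$ has a critical point $u_n$ at level $d_k^n$. It satisfies $\kappa R/2\le I(u_n)\le R$. By Section 4, $cR\le\|u_n\|_q^q\le CR$ and
\begin{equation}\label{gal}
\int_\Omega(\epsilon\Box u_n+g_0(x,u_n)-F_n)\varphi=0\quad\text{for }\varphi\in X_n,\qquad F_n=S_mh(x,t,S_mu_n).
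\end{equation}

Write $u_n=w_n+z_n\in E\oplus Z$. By \eqref{dual}, $w_n$ is bounded in $E$. Along a subsequence, $w_n\to w$ strongly and $z_n\rightharpoonup z$ weakly in $L^q$. Put $u=w+z$. Since $S_m$ has finite rank on $Z$, $F_n\to S_mh(x,t,S_mu)$ in $L^q$. Using Fej\'er means, choose $\tilde z_n\in X_n\cap Z$ with $\tilde z_n\to z$ in $L^q$. Taking $\varphi=z_n-\tilde z_n$ in \eqref{gal}, we obtain
\[
\int_\Omega(g_0(x,u_n)-g_0(x,u))(u_n-u)\to0 .
\]
By \eqref{mon}, $u_n\to u$ in $L^q$, and we can pass to the limit in \eqref{gal}.
\end{proof}

\section{A lower bound for $c_k$}
We shall construct equivariant spheres in $X_n^+$ on which the $L^q$ norm is small. The necessary Morse index bound rests on the next inequality.

\begin{lemma}\label{orth}
Let $\delta>0$. If $\psi_1,\dots,\psi_\nu\in X_n^+$ are orthonormal in $E$, then $\|\sum_j\psi_j^2\|_{q/2}\le C_\delta\nu^\delta$.
\end{lemma}
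\begin{proof}
Split $\psi_j=\psi_j'+\psi_j''$, where $\psi_j'$ contains the modes with $\lambda_i\le\nu^q$. Bessel's inequality in $E$ and \eqref{sum} give, at each point,
\[
\sum_j(\psi_j')^2\le\sum_{0<\lambda_i\le\nu^q}\varphi_i^2/\lambda_i\le C_\delta\nu^\delta .
\]
On the other hand, $\|\psi_j''\|_q^2\le C/\nu$ by \eqref{emb}. The triangle inequality concludes the proof.
\end{proof}

\begin{proposition}\label{lower}
For every $\delta\in(0,1)$, $c_k\ge c(\delta)\,k^{(1-\delta)q/(q-2)}-C$ for all $k\ge2$.
\end{proposition}
\begin{proof}
Let $N_n\ge k$. Let $\Sigma$ be the unit sphere of $X_n^+$ for the norm of $E$, of dimension $rN_n-1$, and consider the $C^2$ function $\phi(y)=\|y\|_q^q$ on $\Sigma$. Its Hessian at a critical point $y$ is
\[
\psi\mapsto q(q-1)\int_\Omega|y|^{q-2}\psi^2-q\,\phi(y)\|\psi\|^2 .
\]
Suppose that it is nonnegative on a space of dimension $\nu\ge1$. Summing over an orthonormal basis and using Lemma \ref{orth}, we get $\nu\phi(y)\le C_\delta\nu^\delta\phi(y)^{1-2/q}$, that is, $\phi(y)\le C_\delta'\nu^{-(1-\delta)q/2}$. Set
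\[
\tau=2C'_\delta(k-1)^{-(1-\delta)q/2},\qquad U=\{y\in\Sigma:\phi(y)<\tau\}.
\]
At a critical point with $\phi>\tau/2$ we must have $\nu\le k-2$, so its Morse index is at least $rN_n-k+1\ge1$. In particular, the invariant set $U$ contains the minimum points of $\phi$.

We claim that every map $S^j\to U$ with $j\le rN_n-k-1$ extends to the ball with values in $U$. Choose $\tau'\in(\tau/2,\tau)$ greater than the maximum of $\phi$ on the image. Approximate $\phi$ in $C^2$ by a smooth Morse function, and take a regular sublevel set $A$ of the latter, at a level close to $\tau'$. If the approximation is good enough, $A$ contains the image and $A\subset U$. By compactness, we may also assume that all critical points outside $A$ have index at least $rN_n-k+1\ge j+2$. Thus $\Sigma$ is obtained from $A$, up to homotopy, by attaching cells of dimension at least $j+2$. Our map extends to the ball in $\Sigma$, because $j<\dim\Sigma$, and the extension can be pushed into $A$ relative to the boundary. This proves the claim.

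Start from one orbit $S(\F)\to U$, and apply the claim and Lemma \ref{ext} to $S(\F^i)=S^{ri-1}$ for $i=1,\dots,N_n-k$. We obtain $\sigma\in\Gamma_k^n$ with values in $U$. For every $\rho>0$,
\[
c_k^n\ge\min I(\rho\sigma)\ge\tfrac12\rho^2-C\tau\rho^q-C .
\]
It remains to take $\rho^{q-2}=1/(4C\tau)$.
\end{proof}

\begin{proposition}\label{many}
Inequality \eqref{gapc} holds for infinitely many $k$.
\end{proposition}
\begin{proof}
Otherwise, for all large $k$,
\[
c_{k+1}^{1-1/q}-c_k^{1-1/q}\le(c_{k+1}-c_k)c_{k+1}^{-1/q}\le4K+2 .
\]
Then $c_k=O(k^{q/(q-1)})$, which contradicts Proposition \ref{lower} for $\delta$ small.
\end{proof}

\section{Estimates along characteristics.}
This section is devoted to weak solutions $u\in L^q(\Omega)$ of
\begin{equation}\label{M}
\epsilon\,\Box u+g_0(x,u)=F,\qquad\|F\|_\infty\le B .
\end{equation}
Extend $u$ and $F$ to odd $2\pi$-periodic functions of $x$. Extend $g_0$ and $g$ by the rule $g(-x,s)=-g(x,-s)$ and by periodicity, and extend their primitives accordingly. The extended nonlinearities may jump across the lines $x\in\pi\mathbb Z$. In the strips between these lines, they satisfy the same inequalities as before.

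Let $L$ be a common multiple of $2\pi$ and $T$, and let $\T=\R/2L\mathbb Z$. In the coordinates
\[
\xi=t+x,\qquad\eta=t-x,
\]
$u$ is a function on $\T^2$ with $u(\eta,\xi)=-u(\xi,\eta)$. Equation \eqref{M} reads
\[
u_{\xi\eta}=v:=\tfrac\epsilon4\,(F-g_0(x,u))
\]
in the sense of distributions. We denote by $\av{\cdot}$ the mean in $\eta\in\T$, that is, along the closed characteristic on which $\xi$ is constant. Testing with functions of $\xi$ gives
\begin{equation}\label{ker}
\av{g_0(x,u)}=\av{F}\qquad\text{for a.e. }\xi .
\end{equation}
The next two lemmas adapt arguments of \cite{BN,BCN}.

\begin{lemma}\label{rep}
Every weak solution of \eqref{M} has the form $u=W(\xi,\eta)+\alpha(\xi)-\alpha(\eta)$, with $W$ Lipschitz and $\alpha$ bounded.
\end{lemma}
\begin{proof}
The function $v\in L^1(\T^2)$ is antisymmetric, with zero mean in each variable. Hence $W=\int_0^\xi\int_0^\eta v$ is continuous, periodic and antisymmetric. Since $(u-W)_{\xi\eta}=0$, we get the stated form with $\alpha\in L^q$. By \eqref{g0}, $g_0(x,s)$ is bounded below by the nondecreasing function $\underline g(s)=cs_+^p-Cs_-^p-C$. So \eqref{ker} gives
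\[
B\ge\av{\underline g\big(\alpha(\xi)-\|W\|_\infty-\alpha(\eta)\big)}\qquad\text{for a.e. }\xi .
\]
By monotone convergence, the right side tends to $+\infty$ with $\alpha(\xi)$. Thus $\alpha$ is bounded above, and similarly below. Then $v$ is bounded and $W$ is Lipschitz.
\end{proof}

We record two formulas for the case in which $u$ is Lipschitz. First,
\begin{equation}\label{A}
u_\xi=A(\xi,\eta)+A_0(\xi),\qquad A(\xi,\eta)=\int_\xi^\eta v(\xi,\eta')\,d\eta',
\end{equation}
where $A_0$ is bounded and, by \eqref{ker}, $A$ is periodic in $\eta$. Second, let $y(\xi)$ be Lipschitz, and let $\Phi(x,s)$ be $2\pi$-periodic in $x$ and $C^1$ on each closed strip. By oddness, $u=0$ for $x\in\pi\mathbb Z$. Differentiating strip by strip, we find for a.e. $\xi$
\begin{equation}\label{chain}
\frac d{d\xi}\av{\Phi(x,u+y)}=\av{\Phi_s(x,u+y)(u_\xi+y')+\tfrac12\Phi_x(x,u+y)}+\frac{[\Phi](y)}{4\pi},
\end{equation}
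where $[\Phi](y)$ is the sum of the jumps of $\Phi(\cdot,y)$ at $0$ and $\pi$.

\begin{lemma}\label{reg}
Let $u$ be as in Lemma \ref{rep}, and let $\tilde g$ be $g$ or $g_0$. Suppose that $\epsilon\Box u+\tilde g(x,u)=\tilde f$ with $\tilde f,\tilde f_t\in L^\infty$, and that
\begin{equation}\label{pos}
\av{\tilde g_u(x,u+y)}\ge c>0\qquad\text{for a.e. $\xi$ and all }y\in\R .
\end{equation}
Then $u$ is Lipschitz. If $\tilde g\in C^\infty([0,\pi]\times\R)$ and $\tilde f\in C^\infty(\overline\Omega)$, then $u\in C^\infty(\overline\Omega)$.
\end{lemma}
\begin{proof}
Put $\Psi(\xi,y)=\langle\tilde g(x,W-\alpha(\eta)+y)\rangle-\langle\tilde f\rangle$. This function is Lipschitz in $\xi$, locally uniformly in $y$. Indeed, $\tilde g$ is $C^1$ apart from finitely many jumps in $x$ per period, and $\langle\tilde f\rangle$ is the mean in $x$ of $\tilde f(x,\xi-x)$. For a.e. $\xi$ we have $\Psi_y\ge c$ and $\Psi(\xi,\alpha(\xi))=0$. Hence $\alpha$ and $u$ have Lipschitz representatives.

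Let the data be smooth, and suppose that $u$ is $C^j$ on each closed strip, for some $j\ge0$. Then so are $v$ and $A$. Differentiating $\langle\tilde g(x,u)\rangle=\langle\tilde f\rangle$ by means of \eqref{A} and \eqref{chain}, we get
\[
A_0\av{\tilde g_u(x,u)}=\langle\tilde f\rangle'-\av{\tilde g_u(x,u)A+\tfrac12\tilde g_x(x,u)}-\frac{[\tilde g](0)}{4\pi}.
\]
By \eqref{pos}, $A_0\in C^j$. So $u_\xi$, and by antisymmetry $u_\eta$, are $C^j$ on each closed strip. The result follows by induction.
\end{proof}

We come to the main estimate. If $F=0$ and $G_0$ is an even function of $u$ alone, the classical identity $\partial_\xi G_0(u)+2\epsilon\,\partial_\eta(u_\xi^2)=0$ shows that $\av{G_0(u)}$ does not depend on $\xi$. We need a version of this law which involves no derivatives of $F$.

\begin{proposition}\label{char}
Let $u$ be a weak solution of \eqref{M} with $F_t\in L^\infty$, and let $R=\|u\|_q^q$. There are constants $R_0,c,C$, independent of $\|F_t\|_\infty$, such that if $R\ge R_0$, then for all $\xi\in\T$ and $y\in\R$
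\begin{description}
\item[(1)] $cR\le\av{|u|^q}(\xi)\le CR$;
\item[(2)] $\|u\|_\infty\le CR^{2/(p+3)}$;
\item[(3)] $\av{|u+y|^{p-1}}(\xi)\ge cR^{(p-1)/(p+3)}$.
\end{description}
\end{proposition}
\begin{proof}
Since $\partial_ug_0\ge c$, Lemma \ref{reg} shows that $u$ is Lipschitz.

\medskip\noindent$\bullet$ To prove (1), define
\[
\mathcal E(\xi)=\min_{y\in\R}\av{G_0(x,u+y)}(\xi).
\]
The minimum point $y=y(\xi)$ is the unique root of $\av{g_0(x,u+y)}=0$. It is Lipschitz in $\xi$, as in Lemma \ref{reg}, and $|y|\le B/c$ by \eqref{ker}. Therefore $1+\mathcal E$ and $1+\av{|u|^q}$ are comparable.

Apply \eqref{chain} to $\Phi=G_0$, and substitute \eqref{A}. The terms with $A_0$ and $y'$ vanish by the choice of $y$. So, by \eqref{AR},
\[
|\mathcal E'|\le\big|\av{g_0(x,u+y)A}\big|+C(1+\mathcal E).
\]
Since $\av{vA}=\frac12\av{\partial_\eta(A^2)}=0$, we have
\[
\av{g_0(x,u+y)A}=\av{\big(g_0(x,u+y)-g_0(x,u)+F\big)A}.
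\]
The difference $g_0(x,u+y)-g_0(x,u)$ has the sign of $y$ on the whole characteristic. Consequently
\[
\av{|g_0(x,u+y)-g_0(x,u)|}=\big|\av{g_0(x,u)}\big|=|\av F|\le B .
\]
Also $\sup_\eta|A|\le2L\av{|v|}\le C(1+\mathcal E)$. We conclude that $|\mathcal E'|\le C(1+\mathcal E)$ a.e., so all the values of $1+\mathcal E$ on $\T$ are comparable. The mean of $\av{|u|^q}$ in $\xi$ is $R$. For $R$ large this gives (1), and also $\mathcal E\ge cR$.

\medskip\noindent$\bullet$ To prove (2), put $M=R^{2/(p+3)}$ and $\ell=M^{-(p-1)/2}\le1$, so that $R/\ell=M^q$. By (1) and antisymmetry, the mean of $|u|^q$ is at most $CM^q$ on every segment of length $\ell$ parallel to the $\xi$ or $\eta$ axis. Average the identity
\[
u(\xi,\eta)=u(\xi',\eta)+u(\xi,\eta')-u(\xi',\eta')+\int_\xi^{\xi'}\!\!\int_\eta^{\eta'}v
\]
over $(\xi',\eta')\in[\xi,\xi+\ell]\times[\eta,\eta+\ell]$. H\"older's inequality yields
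\[
|u(\xi,\eta)|\le CM+C\ell^2(1+M^p)\le CM .
\]

\medskip\noindent$\bullet$ To prove (3), we may assume that $|y|\le\|u\|_\infty$, since truncating $y$ at $\pm\|u\|_\infty$ does not increase $|u+y|$. By \eqref{g0} and the definition of $\mathcal E$, we have $\av{|u+y|^q}\ge c\,\mathcal E-C\ge cR$. Hence, by (2),
\[
\av{|u+y|^{p-1}}\ge\frac{cR}{4\|u\|_\infty^2}\ge cR^{1-4/(p+3)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}
By Propositions \ref{gap}, \ref{lower} and \ref{many}, there are arbitrarily large numbers $R$ such that, for every $m$, problem \eqref{Pm} has a solution $u_m$ with
\[
cR\le\|u_m\|_q^q\le CR .
\]
Fix such an $R$. We show that a subsequence of $u_m$ converges strongly, provided that $R$ is large enough. Below, $c$ and $C$ do not depend on $R$, and $o(1)$ refers to $m\to\infty$ with $R$ fixed.

The function $F_m=S_mh(x,t,S_mu_m)$ is bounded by $B$ and is Lipschitz in $t$. So Proposition \ref{char} applies, uniformly in $m$. In particular, $u_m$ is bounded in $L^\infty$. Write $u_m=w_m+z_m\in E\oplus Z$. By \eqref{dual}, we may assume that $w_m\to w$ and $z_m\rightharpoonup z$ in $L^q$. Then $u=w+z$ belongs to $L^\infty$.

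\medskip\noindent{\it Step 1: the defect of monotonicity.}
Since $g_0(x,u_m)-F_m$ is orthogonal to $Z$, we have $\int_\Omega(g_0(x,u_m)-F_m)(u_m-u)\to0$. Moreover $S_mh(x,t,S_mu)$ converges strongly in $L^2$, and $u_m-u\rightharpoonup0$. Therefore
\[
\int_\Omega(g_0(x,u_m)-g_0(x,u))(u_m-u)=\int_\Omega\big(\beta(S_mu_m)-\beta(S_mu)\big)S_m(u_m-u)+o(1).
\]
By \eqref{mon},
\begin{equation}\label{defect}
\int_\Omega(|u_m|+|u|)^{p-1}(u_m-u)^2\le C\|u_m-u\|_2^2+o(1).
\end{equation}
The left side is at least $\|u_m-u\|_q^q$, and $q>2$. Hence
\begin{equation}\label{close}
\limsup_{m\to\infty}\|u_m-u\|_q\le C .
\end{equation}

\medskip\noindent{\it Step 2: the weak limit is large on almost every characteristic.}
Give $\T$ its normalized measure, and write $z_m-z=\zeta_m(\xi)-\zeta_m(\eta)$, where $\zeta_m=\av{z_m-z}$ has mean zero. Then $\zeta_m\rightharpoonup0$ in $L^q(\T)$, and $\limsup\|\zeta_m\|_q\le C$ by \eqref{close}. Along a subsequence, $\av{|w_m-w|^q}\to0$ for a.e. $\xi$. Now
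\[
u_m-\zeta_m(\xi)=u+(w_m-w)-\zeta_m(\eta).
\]
Apply (3) of Proposition \ref{char} to $u_m$, with $y=-\zeta_m(\xi)$, and let $m\to\infty$. For $V=|u|^{p-1}$ we obtain
\begin{equation}\label{V}
\av V(\xi)\ge\Lambda_R:=cR^{(p-1)/(p+3)}-C\qquad\text{for a.e. }\xi .
\end{equation}

\medskip\noindent{\it Step 3: strong convergence.}
The function $V$ is bounded and symmetric on $\T^2$. Thus
\[
\int_\Omega V(z_m-z)^2=2\int_\T\av V\zeta_m^2-2\iint_{\T^2}V(\xi,\eta)\zeta_m(\xi)\zeta_m(\eta).
\]
The last integral tends to zero, because $V$ is the kernel of a compact operator on $L^2(\T)$ and $\zeta_m\rightharpoonup0$. Since $\|z_m-z\|_2^2=2\|\zeta_m\|_2^2$ and $w_m\to w$, it follows from \eqref{V} that
\[
\int_\Omega V(u_m-u)^2\ge\Lambda_R\|u_m-u\|_2^2+o(1).
\]
If $R$ is so large that $\Lambda_R$ exceeds the constant in \eqref{defect}, then $u_m\to u$ in $L^2$. By the uniform bound, the convergence holds in $L^s$ for all $s<\infty$. Passing to the limit in \eqref{Pm}, we find that $u$ is a bounded weak solution of \eqref{P} with $\|u\|_q^q\ge cR$. As $R$ can be taken arbitrarily large, the first assertion is proved.

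\medskip\noindent{\it Step 4: regularity.}
Along a subsequence, $\av{|u_m-u|^q}\to0$ for a.e. $\xi$. So (3) of Proposition \ref{char} passes to the limit, for these $\xi$ and all $y$. By (g$_1$), condition \eqref{pos} then holds for $\tilde g=g$ if $R$ is large. Also, $u$ solves \eqref{M} with $F=h(x,t,u)$. If $g$ and $f$ are smooth, Lemma \ref{reg} gives $u\in C^\infty(\overline\Omega)$. \qed

\begin{remark}
The proof depends on two comparisons of exponents: $\frac{p+1}{p-1}>\frac{p+1}p$ for the gaps, and $\frac4{p+3}<1$ for compactness. Both hold for all $p>1$, so no upper bound on $p$ appears, in contrast with the elliptic problem of \cite{Ta}. The argument does use the fact, contained in {\rm(g$_1$)}, that $g$ increases for large $|u|$. It says nothing about nonlinearities whose derivative changes sign at arbitrarily large amplitudes. Nor does it cover $\epsilon=-1$ without oddness, since time translations then have nonzero fixed vectors in $X_n^+$.
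\end{remark}

\end{document}
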